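\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sk}{\mathbb{S}^{k}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\dd}{\,d}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\title[Sharp Volume Comparison for Ricci Shrinkers]{Sharp Volume Comparison and Rigidity of Ricci Shrinkers with a Scalar Curvature Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

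\begin{document}
\raggedbottom

\begin{abstract}
Let $(M^{k+m},g,f)$ be a complete shrinking gradient Ricci soliton with
\[
 \Ric+\nabla^2f=\frac12g,\qquad R\ge\frac k2,
\]
where $k\ge2$ and $m\ge1$. We prove that the limit of $r^{-m}\Vol B(p,r)$ exists and is at most its value on the round cylinder $\Sk\times\R^m$. If the limit is close to this value, then $M$ is the round cylinder. No other curvature bound is assumed. In particular, the focal set of a shrinker with constant scalar curvature has volume at most that of the round sphere, and Cao's rigidity conjecture holds when this volume is almost maximal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By a \emph{shrinker} we mean a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that
\begin{equation}\label{eq:soliton}
 \Ric+\nabla^2f=\frac12g,\qquad R+|\nabla f|^2=f.
\end{equation}
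Here $R$ is the scalar curvature, and the second equation only fixes the additive constant in $f$. Shrinkers model singularities of the Ricci flow. Their basic numerical invariant is the Gaussian density~\cite{CHI}
\[
 \Theta(M)=(4\pi)^{-n/2}\int_Me^{-f}\dd V,
\]
whose logarithm is Perelman's entropy.

The product of a compact Einstein manifold $N^k$, with $\Ric_N=\frac12g_N$, and the Gaussian shrinker $\R^m$ has $R\equiv k/2$. Petersen--Wylie~\cite{PW} call such products and their quotients \emph{rigid}. How much of this structure the scalar curvature determines is the subject of the following conjecture; see~\cite{ChengZhou}.

\begin{conjecture}[Cao]\label{conj:cao}
Every shrinker with constant scalar curvature is rigid.
\end{conjecture}

Fern\'andez-L\'opez--Garc\'ia-R\'io~\cite{FG} showed that a constant scalar curvature must equal $k/2$ for an integer $k$. The conjecture was proved in dimension four by Cheng--Zhou~\cite{ChengZhou}, and it holds for K\"ahler shrinkers~\cite{HLOWZ}. Li--Li--Ou--Qu--Wu--Zhou~\cite{LLOQWZ} proved it when the minimum set $M_-$ of $f$, called the focal set, is totally geodesic. Hor\'acio~\cite{Horacio} verified this hypothesis for $k\le3$, settled dimension five, and treated $k=4$ under a pinching condition on the Weyl tensor of $M_-$.

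A parallel line of work assumes only a lower bound for $R$. Cao--Zhou~\cite{CaoZhou} proved that volume growth is at most Euclidean, and Zhang~\cite{Zhang} improved this to
\begin{equation}\label{eq:zhang}
 \Vol B(p,r)\le Cr^{n-k}\qquad\text{for large $r$, if }R\ge\frac k2.
\end{equation}
Ou--Wu~\cite{OuWu} showed that a noncompact shrinker with $R\ge(n-1)/2$ is rigid. For smaller $k$ there are nonrigid examples with the maximal growth rate in \eqref{eq:zhang}, such as the product of an Einstein manifold with a nonflat asymptotically conical shrinker.

In this paper we determine the optimal asymptotic constant in \eqref{eq:zhang} and prove that only the round cylinder comes close to it. Write $n=k+m$. Let $\Sk$ be the round sphere with $\Ric=\frac12g$, and put
\[
 \sigma_k=\Vol(\Sk),\qquad
 \Theta_k=\Theta(\Sk\times\R^m)=(4\pi e)^{-k/2}\sigma_k.
\]
We denote the volume of the unit ball in $\R^m$ by $\omega_m$.

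\begin{theorem}[Sharp volume comparison]\label{thm:comparison}
Let $(M^{k+m},g,f)$ be a shrinker with $R\ge k/2$, where $k\ge2$ and $m\ge1$ are integers. Then the limit
\[
 \calV(M)=\lim_{r\to\infty}\frac{\Vol B(p,r)}{\omega_mr^m}
\]
exists, is independent of $p$, and has the following properties.
\begin{enumerate}
\item[(i)] $\calV(M)\le(4\pi e)^{k/2}\Theta(M)$, with equality if and only if $R\equiv k/2$.
\item[(ii)] If $\calV(M)>0$, then $\Theta(M)\le\Theta_k$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:main}
 \calV(M)\le\sigma_k.
\end{equation}
\end{theorem}

The inequality \eqref{eq:main} is rigid, and it has a gap.

\begin{theorem}[Volume gap]\label{thm:gap}
There is $\varepsilon(n)>0$ with the following property. If $M^n$ is as in Theorem~\ref{thm:comparison} and $\calV(M)>(1-\varepsilon(n))\sigma_k$, then $M$ is isometric to $\Sk\times\R^m$.
\end{theorem}

By part (i), the shrinkers in Cao's conjecture are exactly those with the largest volume growth allowed by their density. For them, $\calV(M)$ is the volume of the focal set, and we obtain the following consequence.

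\begin{corollary}\label{cor:focal}
Let $(M^{k+m},g,f)$ be a shrinker with $R\equiv k/2$ and $k,m\ge2$. Then
\[
 |\pi_1(M)|\,\Vol(M_-)\le\sigma_k.
\]
If the left-hand side exceeds $(1-\varepsilon(n))\sigma_k$, then $M$ is rigid, with universal cover $\Sk\times\R^m$.
\end{corollary}

\begin{remark}\label{rem:scope}
These results do not settle Conjecture~\ref{conj:cao}, and the constant $\varepsilon(n)$ is not explicit. They require no upper bound for $R$, no bound for the Ricci or sectional curvature, and no condition on the second fundamental form of $M_-$. The hypothesis $\calV(M)>0$ in (ii) is necessary, since $\mathbb S^n$ satisfies $R\ge k/2$ and has density greater than $\Theta_k$.
\end{remark}

Part (i) is elementary and is a variant of known monotonicity formulas~\cite{CaoZhou,Zhang,CLY,OuWu}. The main point is (ii), a Bishop inequality in dimension $k$ under a hypothesis on scalar curvature in dimension $n$. We average conjugate heat kernels over base points close to the singular time of the associated Ricci flow. At a suitable scale most of these kernels are almost self-similar, while their average is almost constant. Together these facts force a limit to have exactly $m$ parallel directions and to be Einstein in the remaining $k$. Bishop's argument is then carried out on this possibly singular limit.

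We use the heat kernel theory of Li--Wang~\cite{LW1,LW2} and the compactness theory of Bamler~\cite{Bamler}. That two soliton potentials differ by an affine function is the familiar splitting principle used by Naber~\cite{Naber} and Bamler. The last step of Theorem~\ref{thm:gap} is the strong rigidity theorem of Colding--Minicozzi~\cite{CM}.

Section~\ref{sec:preliminaries} states the results we quote. Section~\ref{sec:volume} proves part (i) and an estimate for averaged heat kernels. Section~\ref{sec:limit} constructs the limit, and Section~\ref{sec:bishop} bounds its volume. Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:preliminaries}

This section fixes notation and collects known results. Every shrinker satisfies $R\ge0$, $R+\Delta f=n/2$ and $\Theta\le1$, and it is real analytic. If $p$ is a minimum point of $f$, then by~\cite{CaoZhou,HM}
\begin{equation}\label{eq:growth}
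 \begin{gathered}
 \tfrac14\bigl(d(p,\cdot)-5n\bigr)_+^2\le f\le\tfrac14\bigl(d(p,\cdot)+\sqrt{2n}\bigr)^2,\\
 \Vol B(p,r)\le C(n)r^n.
 \end{gathered}
\end{equation}

For $t<0$, let $\phi_t$ be the flow of $\nabla f$ for time $-\log|t|$. The \emph{canonical flow} $g_t=|t|\phi_t^*g$ is a Ricci flow with $g_{-1}=g$. Each parabolic rescaling $|s|^{-1}g_{|s|t}$ equals $\phi_s^*g_t$, so it is again the canonical flow of the same shrinker. We write $\Box=\partial_t-\Delta_{g_t}$.

Let $H(x,t;y,s)$, $s<t<0$, be the heat kernel of the canonical flow. With $\tau=t-s$, define
\begin{gather*}
 H(x,t;\cdot,s)=(4\pi\tau)^{-n/2}e^{-b_x},\qquad
 d\nu_{x,t;s}=H(x,t;\cdot,s)\dd V_{g_s},\\
 \calW_{x,t}(\tau)=\int\bigl(\tau(|\nabla b_x|^2+R)+b_x-n\bigr)\dd\nu_{x,t;s}.
\end{gather*}
The following facts hold without curvature assumptions~\cite{LW1,LW2}.

\begin{lemma}[Heat kernel]\label{lem:heat}
The kernel $H$ is the increasing limit of the Dirichlet heat kernels of an exhaustion. Bounded solutions of $\Box u=v$ with bounded $v$ are given by Duhamel's formula on compact time intervals. Each $\nu_{x,t;s}$ is a probability measure, and
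\begin{equation}\label{eq:entropy-bounds}
 b_x\ge\log\Theta,\qquad \int b_x\dd\nu_{x,t;s}\le\frac n2,\qquad
 \log\Theta\le\calW_{x,t}\le0.
\end{equation}
Moreover, for $0<\tau_1<\tau_2$,
\begin{equation}\label{eq:perelman}
 \calW_{x,t}(\tau_1)-\calW_{x,t}(\tau_2)
 =\int_{\tau_1}^{\tau_2}2\tau\int\Bigl|\Ric+\nabla^2b_x-\frac g{2\tau}\Bigr|^2\dd\nu_{x,t;t-\tau}\dd\tau.
\end{equation}
\end{lemma}

The next statement is the part of Bamler's theory that we need~\cite[Theorems 2.4, 2.5 and 2.18]{Bamler}. Li--Wang~\cite{LW2} extended this theory to canonical flows of shrinkers.

\begin{lemma}[Self-similar limits]\label{lem:limit}
Let $M_j^n$ be shrinkers with $\Theta(M_j)\ge e^{-\Lambda}$. Let $x_j\in M_j$ and $t_j\to0$, and suppose that $\calW_{x_j,t_j}(\tau)\to W$ for every $\tau>0$. After passing to a subsequence, there are a connected Riemannian manifold $(\calR^n,g_\infty)$, a function $f_\infty$ on it, and embeddings $\psi_j$ of an exhaustion of $\calR$ into $M_j$, such that the following hold.
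\begin{enumerate}
\item[(a)] The pullbacks of $g^j_{-1}$ and $b_{x_j}(\cdot,-1)$ converge locally smoothly to $g_\infty$ and $f_\infty$. On each relatively compact open set, the flows converge smoothly on a time interval around $-1$.
\item[(b)] On $\calR$ one has $\Ric+\nabla^2f_\infty=\frac12g_\infty$ and $R+|\nabla f_\infty|^2=f_\infty-W$. Also $(4\pi)^{-n/2}\int_{\calR}e^{-f_\infty}\dd V=1$.
\item[(c)] The metric completion $X$ of $\calR$ is locally compact. For $\calS=X\setminus\calR$, every bounded set $B$ and every $q<4$,
\begin{equation}\label{eq:tube}
 \Vol\bigl(\calR\cap B\cap\{d(\cdot,\calS)<\epsilon\}\bigr)\le C(B,q)\,\epsilon^q.
\end{equation}
\end{enumerate}
\end{lemma}

The last two lemmas are used only for Theorem~\ref{thm:gap}. The first is contained in~\cite{LLW,LW1}. Its second assertion comes from Anderson's theorem~\cite{Anderson}, because $e^{-2f/(n-2)}g$ has bounded Ricci curvature where $f$ is bounded.

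\begin{lemma}[Local regularity]\label{lem:regularity}
Given $n,\Lambda,A$, there is $\delta>0$ such that the following holds. Let $M^n$ be a shrinker with $\Theta\ge e^{-\Lambda}$, let $f(x)\le A$, and let $r\le\delta$. Then $\Vol B(x,r)\ge\delta r^n$. If $\Vol B(x,r)\ge(1-\delta)\omega_nr^n$, then $|\Rm|\le(\delta r)^{-2}$ on $B(x,\delta r)$.
\end{lemma}

\begin{lemma}[Colding--Minicozzi~\cite{CM}]\label{lem:CM}
If shrinkers $(M_j,g_j,f_j)$ converge in the pointed smooth sense to $\Sk\times\R^m$ with potential $|y|^2/4+k/2$, then $M_j$ is isometric to $\Sk\times\R^m$ for all large $j$.
\end{lemma}

\section{Volume growth and averaged heat kernels}\label{sec:volume}

From now on we assume $R\ge k/2$. We first express $\calV(M)$ as the limit of a monotone quantity. We then show that the variation of this quantity controls how far an average of heat kernels is from being constant.

For $0<a\le1$, put
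\[
 J(a)=\Bigl(\frac a{4\pi}\Bigr)^{m/2}\int_Me^{-a(f-k/2)}\dd V,
 \qquad\text{so that}\quad J(1)=(4\pi e)^{k/2}\Theta.
\]

\begin{proof}[Proof of Theorem~\ref{thm:comparison}\textup{(i)}]
By \eqref{eq:growth} we may integrate by parts, and so $\int(\Delta f-a|\nabla f|^2)e^{-af}\dd V=0$. Substituting $\Delta f=n/2-R$ and $|\nabla f|^2=f-R$ gives
\begin{equation}\label{eq:J}
 J'(a)=\frac{1-a}a\Bigl(\frac a{4\pi}\Bigr)^{m/2}\int_M\Bigl(R-\frac k2\Bigr)e^{-a(f-k/2)}\dd V\ge0.
\end{equation}
Thus $J(0)=\lim_{a\to0}J(a)$ exists. We have $J(0)\le J(1)$, with equality exactly when $R\equiv k/2$. By Karamata's Tauberian theorem,
\[
 \lim_{\lambda\to\infty}\lambda^{-m/2}\Vol\{f\le\lambda\}=\frac{(4\pi)^{m/2}J(0)}{\Gamma(m/2+1)}=2^m\omega_mJ(0).
\]
Taking $\lambda=r^2/4$ and using \eqref{eq:growth}, we find $\calV(M)=J(0)$.
\end{proof}

On the canonical flow, define
\[
 F=|t|\Bigl(f\circ\phi_t-\frac k2\Bigr),\qquad
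 E=R_{g_t}-\frac k{2|t|},\qquad
 d\mu_t=|t|^{-k/2}\dd V_{g_t}.
\]
Both $F$ and $E$ are nonnegative. The soliton identities give
\begin{equation}\label{eq:F}
 \Box F=-\frac m2,\qquad |\nabla F|^2=F-t^2E,\qquad \partial_t\,d\mu_t=-E\dd\mu_t.
\end{equation}
For $-1\le t<0$, set
\[
 h=\bigl(4\pi(2+t)\bigr)^{-m/2}e^{-F/(2+t)}\le1,\qquad
 I(t)=\int h\dd\mu_t=J\Bigl(\frac{|t|}{2+t}\Bigr).
\]
Then $I$ decreases from $(4\pi e)^{k/2}\Theta$ to $\calV(M)$. From \eqref{eq:J} and \eqref{eq:F},
\begin{equation}\label{eq:h}
 \Box h=\frac{t^2}{(2+t)^2}Eh,\qquad
 I'(t)=-\Bigl(1-\frac{t^2}{(2+t)^2}\Bigr)\int Eh\dd\mu_t.
\end{equation}
Since $\int e^{-F/4}\dd\mu_t=(16\pi)^{m/2}J(|t|/4)\le C(n)$, we also have
\begin{equation}\label{eq:tails}
 \mu_t\{F\le a\}\le C(n)e^{a/4},\qquad
 \int_{\{F>a\}}h\dd\mu_t\le C(n)e^{-a/4}.
\end{equation}
The functions $h$ and $F+\frac m2(t-s)$ are nonnegative supersolutions of the heat equation for $t\ge s$. Comparison with the Dirichlet kernels gives
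\begin{equation}\label{eq:super}
 \int h\dd\nu_{x,t;s}\le h(x,t),\qquad
 \int F\dd\nu_{x,t;s}\le F(x,t)+\frac m2(t-s).
\end{equation}

Fix $t<0$. For a Borel set $G\subset M$ and $s<t$, define the \emph{averaged kernel}
\[
 u_G(y,s)=|s|^{k/2}\int_GH(x,t;y,s)\dd\mu_t(x).
\]
By Fubini's theorem, every function $\Phi\ge0$ satisfies
\begin{equation}\label{eq:fubini}
 \int\Phi\,u_G\dd\mu_s=\int_G\Bigl(\int\Phi\dd\nu_{x,t;s}\Bigr)\dd\mu_t(x).
\end{equation}

\begin{lemma}[Averaged kernels]\label{lem:average}
One has
\begin{equation}\label{eq:u}
 0\le u_G\le1,\qquad -\partial_su_G=\Delta u_G-Eu_G.
\end{equation}
If $-\frac12\le s<t<0$, then
\begin{equation}\label{eq:deficit}
 \int(1-u_G)h\dd\mu_s\le\frac98\bigl(I(s)-I(t)\bigr)+\int_{M\setminus G}h\dd\mu_t.
\end{equation}
\end{lemma}

\begin{proof}
For a Dirichlet heat kernel, the integral in $x$ against $\mu_t$ is nonincreasing in $t$, because $E\ge0$. It tends to $|s|^{-k/2}$ as $t\downarrow s$. Passing to the limit along an exhaustion gives $u_G\le1$. The equation in \eqref{eq:u} follows from the conjugate heat equation for $H$.

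Both $h$ and $\Box h$ are bounded, since $t^2E\le F$. Integrate Duhamel's formula for $h$ against $\mu_t$, and use \eqref{eq:fubini} and $u_M\le1$. This gives
\[
 I(t)\le\int hu_M\dd\mu_s+\int_s^t\int\Box h\dd\mu_{s'}\dd s'.
\]
On $[-\frac12,0)$ we have $t^2/(2+t)^2\le\frac19$. By \eqref{eq:h}, the last term is therefore at most $\frac18(I(s)-I(t))$. This proves \eqref{eq:deficit} for $G=M$. For general $G$, note that $\int hu_{M\setminus G}\dd\mu_s\le\int_{M\setminus G}h\dd\mu_t$ by \eqref{eq:fubini} and \eqref{eq:super}.
\end{proof}

We also need to know that little of the average comes from kernels that are very small at the point considered. For $B>0$, put
\[
 v_B(y)=|s|^{k/2}\int_{\{x:\ b_x(y,s)>B\}}H(x,t;y,s)\dd\mu_t(x).
\]

\begin{lemma}[Tightness]\label{lem:tight}
Suppose that $\Theta\ge e^{-\Lambda}$ and $-\frac12\le s<t<0$. For every $\delta>0$ there is $B=B(n,\Lambda,\delta)$ such that $\int v_Bh\dd\mu_s\le\delta$.
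\end{lemma}

\begin{proof}
By \eqref{eq:entropy-bounds}, $\nu_{x,t;s}\{b_x>B\}\le(n/2+\Lambda)/(B+\Lambda)$. Apply Fubini's theorem. Where $F(x,t)\le a$, use this bound and $h\le1$. Where $F(x,t)>a$, use \eqref{eq:super}. By \eqref{eq:tails},
\[
 \int v_Bh\dd\mu_s\le C(n)e^{a/4}\,\frac{n/2+\Lambda}{B+\Lambda}+C(n)e^{-a/4}.
\]
Choose first $a$ and then $B$ large.
\end{proof}

\section{The limit at a typical point}\label{sec:limit}

We now combine the near constancy of the averaged kernel with the near self-similarity of the individual kernels. The proposition allows the shrinker to vary. It will be applied at small scales to prove Theorem~\ref{thm:comparison}, and at a fixed scale to prove Theorem~\ref{thm:gap}.

\begin{proposition}[Einstein limits]\label{prop:limit}
Let $M_j^{k+m}$ be shrinkers with $R\ge k/2$ and $\Theta(M_j)\ge e^{-\Lambda}$. Let $-\frac12\le s_j<t_j<0$, and let $A_j\subset G_j\subset M_j$ be Borel sets. Assume that
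\begin{gather}
 t_j/s_j\to0,\qquad I_j(s_j)-I_j(t_j)\to0,\label{eq:hyp1}\\
 \int_{M_j\setminus G_j}h\dd\mu_{t_j}\to0,\qquad
 \liminf_{j\to\infty}\int_{A_j}h\dd\mu_{t_j}>0,\label{eq:hyp2}\\
 \sup_{x\in G_j}\bigl(\calW_{x,t_j}(|s_j|/L)-\calW_{x,t_j}(L|s_j|)\bigr)\to0
 \quad\text{for every }L>1.\label{eq:hyp3}
\end{gather}
Then, along a subsequence, there are $x_j\in A_j$ with $\calW_{x_j,t_j}(|s_j|)\to W$ for some $W$, such that the flows based at $(x_j,t_j)$ and rescaled by $|s_j|^{-1}$ converge as in Lemma~\ref{lem:limit}. The functions $F(\psi_j(\cdot),s_j)$ are locally uniformly bounded. Moreover, there are functions $y_1,\dots,y_m$ on $\calR$ with parallel orthonormal gradients such that
\begin{equation}\label{eq:structure}
 \Ric=\frac12\Bigl(g_\infty-\sum_idy_i^2\Bigr),\qquad
 f_\infty=\frac{|y|^2}4+\frac k2+W.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of base points.}
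Form the averaged kernels with $t=t_j$, and write $u_j=u_{G_j}$. By \eqref{eq:deficit}, there are positive numbers $\eta_j\to0$ with $\int(1-u_j)h\dd\mu_{s_j}\le\eta_j$. By Lemma~\ref{lem:tight}, there are $B_i$, independent of $j$, with $\int v_{B_i}h\dd\mu_{s_j}\le4^{-i}$. Hence
\[
 \Phi_j=\eta_j^{-1}(1-u_j)+\sum_{i\ge1}2^iv_{B_i}
 \qquad\text{satisfies}\qquad\int\Phi_jh\dd\mu_{s_j}\le2.
\]
By \eqref{eq:tails} and \eqref{eq:hyp2}, there are $a,c>0$ such that $A_j\cap\{F(\cdot,t_j)\le a\}$ has $\mu_{t_j}$-measure at least $c$ for large $j$. Applying \eqref{eq:fubini} and \eqref{eq:u} to this set, we find $x_j\in A_j$ with
\begin{equation}\label{eq:selected}
 F(x_j,t_j)\le a,\qquad\int\Phi_jh\dd\nu_{x_j,t_j;s_j}\le\frac2c.
\end{equation}

Pass to a subsequence along which $\calW_{x_j,t_j}(|s_j|)$ converges. By \eqref{eq:hyp3}, Lemma~\ref{lem:limit} applies to the rescaled flows, in which the time $s_j$ becomes $-1$. The functions $b_x$ and $u_G$ and the measures $\nu$ are invariant under rescaling. From now on we use the rescaled metrics and suppress $\psi_j$.

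On each compact subset of $\calR$, the density of $\nu_{x_j,t_j;s_j}$ is bounded below. The mean of $F(\cdot,s_j)$ for this measure is bounded by \eqref{eq:super}, and $\sqrt{F(\cdot,s_j)}$ is $\frac12$-Lipschitz by \eqref{eq:F}. Thus $F(\cdot,s_j)$ is locally uniformly bounded, and $h(\cdot,s_j)$ is locally uniformly positive. By \eqref{eq:selected}, for every $U\Subset\calR$ and all large $j$,
\begin{equation}\label{eq:local}
 \int_U(1-u_j)\dd V\le C_U\eta_j,\qquad
 \int_Uv_{B_i}\dd V\le C_U2^{-i}.
\end{equation}

\emph{Step 2: the scalar curvature of the limit.}
By \eqref{eq:u} and interior parabolic estimates, all averaged kernels $u_G$ are locally bounded in every $C^\ell$ norm near time $-1$, uniformly in $j$ and $G$. So $u_j$ subconverges smoothly to a solution $u_\infty\le1$ of \eqref{eq:u}. By \eqref{eq:local}, $u_\infty\equiv1$ at time $-1$. This is an interior maximum in space and time, so $\partial_su_\infty=\Delta u_\infty=0$ there. The equation gives $E=0$, that is,
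\begin{equation}\label{eq:Rconst}
 R\equiv\frac k2\quad\text{on }\calR.
\end{equation}

\emph{Step 3: the other kernels.}
Let $V\subset T\calR$ be the parallel distribution spanned by the gradients of all functions on $\calR$ with vanishing Hessian. Let $\Pi$ be the orthogonal projection onto $V^\perp$. Fix $B$ and a sequence $z_j\to z$ in $\calR$. We claim that
\begin{equation}\label{eq:near}
 \sup\bigl\{|\Pi\nabla(b_x-f_\infty)|(z_j):\ x\in G_j,\ b_x(z_j,-1)\le B\bigr\}\to0,
\end{equation}
where the supremum of the empty set is zero.

Take any sequence of points $x_j'$ from these sets. Their conjugate heat kernels are uniformly bounded near time $-1$ by \eqref{eq:entropy-bounds}. They therefore subconverge locally smoothly to a nonnegative solution of the conjugate heat equation, which is positive at $(z,-1)$. Since $\calR$ is connected, the strong maximum principle makes this solution positive on all of $\calR$ at time $-1$. Thus $b_{x_j'}(\cdot,-1)$ subconverges locally smoothly to a function $b$. By \eqref{eq:perelman} and \eqref{eq:hyp3},
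\[
 \Ric+\nabla^2b=\frac12g_\infty.
\]
Hence $\nabla^2(b-f_\infty)=0$ and $\Pi\nabla(b-f_\infty)=0$. This proves \eqref{eq:near}.

\emph{Step 4: $\Pi\nabla f_\infty=0$.}
Fix a small ball $U\Subset\calR$ and an index $i$. By \eqref{eq:local}, there are $z_j\in U$ with $v_{B_i}(z_j)\le C2^{-i}$. Here and below, $C$ depends on $U$ but not on $i$ or $j$. We may assume that $z_j\to z\in\overline U$. Let $G_j'$ consist of those $x\in G_j$ with $b_x(z_j,-1)\le B_i$, and write
\[
 u_j=u_j'+u_j'',\qquad u_j'=u_{G_j'},\qquad u_j''=u_{G_j\setminus G_j'}.
\]
Then $u_j''(z_j)\le C2^{-i}$. The function $u_j''$ is nonnegative and has uniformly bounded Hessian near $\overline U$. Taylor's formula therefore gives
\[
 |\nabla u_j''|(z_j)\le C2^{-i/2}.
\]
Since $\nabla_yH=-H\nabla b_x$ and $u_j'\le1$, the estimate \eqref{eq:near} yields
\[
 \Pi\bigl(\nabla u_j'+u_j'\nabla f_\infty\bigr)(z_j)\to0.
\]
By Step 2, $u_j(z_j)\to1$ and $\nabla u_j(z_j)\to0$. Combining these facts gives
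\[
 (1-C2^{-i})\,|\Pi\nabla f_\infty|(z)\le C2^{-i/2}.
\]
Letting $i\to\infty$ shows that $\Pi\nabla f_\infty$ has a zero in $\overline U$. As $U$ was arbitrary, $\Pi\nabla f_\infty\equiv0$.

\emph{Step 5: conclusion.}
The distribution $V$ is spanned by parallel fields, so $\Ric$ vanishes on it. The soliton equation then gives $\nabla_\xi\nabla f_\infty=\frac12\xi$ for $\xi\in V$. Since $\nabla f_\infty$ is a section of the parallel distribution $V$, the self-adjoint operator $\nabla^2f_\infty$ has image in $V$. It therefore vanishes on $V^\perp$. Thus $\Ric=\frac12\Pi$, and \eqref{eq:Rconst} shows that $V$ has rank $m$.

Choose functions $y_1,\dots,y_m$ whose gradients form a parallel orthonormal frame of $V$. The function $f_\infty-|y|^2/4$ has vanishing Hessian, so it is constant after a translation of $y$. By Lemma~\ref{lem:limit}(b), the constant is $k/2+W$.
\end{proof}

\section{Bishop's inequality on the limit}\label{sec:bishop}

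Let $\calR\subset X$ be a limit given by Proposition~\ref{prop:limit}. Its Ricci curvature is nonnegative, but it need not be complete, and the approximating manifolds have no uniform lower Ricci bound. We first show that minimizing geodesics almost never meet $\calS$. The method of verifying the Bakry--\'Emery condition on an almost smooth space is due to Honda~\cite{Honda}; see also~\cite{Szekelyhidi} for related gradient estimates across a singular set.

\begin{lemma}[Almost convexity]\label{lem:convex}
Let $p\in\calR$. Almost every point of $\calR$ is joined to $p$ by a minimizing geodesic contained in $\calR$.
\end{lemma}

\begin{proof}
We may assume that $\calS\ne\emptyset$. Put $\rho=d(\cdot,\calS)$, and extend the volume measure to $X$ by zero. Since $e^{-|y|^2/4}$ is integrable and $y$ is $1$-Lipschitz, $\Vol B(p,r)\le Ce^{r^2}$. We use the cutoff functions
\[
 \zeta=\min\{1,(\rho/\epsilon-1)_+\}\cdot\min\{1,(2-d(p,\cdot)/L)_+\},
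\]
which have compact support in $\calR$. By \eqref{eq:tube}, they show that $C_c^\infty(\calR)$ is dense in $W^{1,2}(X)$. Hence the Cheeger energy of $X$ is the Riemannian Dirichlet energy. A function with $|\nabla u|\le1$ almost everywhere has a $1$-Lipschitz representative, because the distance of $X$ is the completion of the length distance of $\calR$.

We need the following comparison principle. Let $v\ge0$ be locally Lipschitz on $\calR\times[0,T]$, with $\Box v\le0$ weakly and $v(\cdot,0)=0$. In this proof $\Box$ refers to the fixed metric $g_\infty$. Suppose that
\begin{equation}\label{eq:comparison}
 \sup_t\int v^2\dd V<\infty,\qquad v\le C(1+\rho^{-\alpha})\quad\text{for some }0\le\alpha<1.
\end{equation}
Then $v\equiv0$. Indeed, for $2+2\alpha<q<4$,
\[
 \frac d{dt}\int\zeta^2v^2\dd V\le2\int|\nabla\zeta|^2v^2\dd V
 \le C_L\,\epsilon^{q-2-2\alpha}+\frac C{L^2}.
\]
Integrate in time, and let first $\epsilon\to0$ and then $L\to\infty$.

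Let $P_t$ be the heat semigroup. Take $\varphi\in C_c^\infty(\calR)$, and put $u=P_t\varphi$ and $w=|\nabla u|^2$. The functions $u$ and $\Delta u=P_t\Delta\varphi$ are uniformly bounded in $L^2\cap L^\infty$, and $\int w\dd V\le\int|\nabla\varphi|^2\dd V$. Since $\Ric\ge0$, the local Bernstein estimate on balls of radius $\min\{1,\rho/2\}$ gives $|\nabla u|\le C(1+\rho^{-1})$.

By Bochner's formula, $\Box w\le-2|\nabla^2u|^2$. Splitting the Hessian into its trace and trace-free parts gives the refined Kato inequality
\[
 |\nabla^2u|^2\ge(2-\alpha)\bigl|\nabla|\nabla u|\bigr|^2-C(n)(\Delta u)^2
\]
for some $\alpha=\alpha(n)\in(0,1)$. Hence $Z=(1+w)^{\alpha/2}$ satisfies
\[
 \Box Z\le\alpha(1+w)^{\alpha/2-1}\Bigl(-|\nabla^2u|^2+(2-\alpha)\bigl|\nabla|\nabla u|\bigr|^2\Bigr)\le C_1.
\]
Choose $C_0>\sup Z(\cdot,0)$. The function $v=(Z-C_0-C_1t)_+$ satisfies $v^2\le Cw$, and so it satisfies \eqref{eq:comparison}. Thus $v=0$, and $w$ is bounded on finite time intervals.

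Next, $|\nabla^2u|^2\ge(\Delta u)^2/n$ gives $\Box\bigl(w+\frac{2t}n(\Delta u)^2\bigr)\le0$. The comparison principle with $\alpha=0$ now yields
\[
 |\nabla P_t\varphi|^2+\frac{2t}n(\Delta P_t\varphi)^2\le P_t|\nabla\varphi|^2.
\]
By density this holds for all $\varphi\in W^{1,2}(X)$. Together with the properties in the first paragraph, it implies that $X$ is an $\mathrm{RCD}^*(0,n)$ space~\cite{EKS}.

Such a space has the measure contraction property~\cite{GRS}. Explicitly, for each ball $B=B(p,L)$ there is a probability measure on minimizing geodesics $\gamma:[0,1]\to X$ with $\gamma(0)=p$ such that $\gamma(1)$ is uniformly distributed on $B$ and the law of $\gamma(t)$ has density at most $t^{-n}/\Vol B$.

Let $\beta$ be the probability that $\gamma$ meets $\calS$. For small $\epsilon$, a geodesic that meets $\calS$ spends time at least $\epsilon/L$ in $\{\rho<\epsilon\}$, and it does so at times $t\ge\rho(p)/(2L)$. Therefore
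\[
 \beta\epsilon/L\le C\Vol\bigl(B\cap\{\rho<\epsilon\}\bigr)\le C\epsilon^3.
\]
It follows that $\beta=0$, which proves the lemma.
\end{proof}

The Jacobian comparison can now be made in the $k$ Einstein directions alone.

\begin{proposition}[Volume of the limit]\label{prop:bishop}
In Proposition~\ref{prop:limit}, one has $W\le\log\Theta_k$. If equality holds, then $\calR$ is locally isometric to $\Sk\times\R^m$, every ball $B(p,r)$ with $p\in\calR$ has the volume of an $r$-ball in $\Sk\times\R^m$, and
\begin{equation}\label{eq:gaussian}
 \int_{\calR}e^{-|y-y_0|^2/4}\dd V=(4\pi)^{m/2}\sigma_k\qquad\text{for all }y_0\in\R^m.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varrho=\sqrt{2(k-1)}$ be the radius of $\Sk$, and fix $p\in\calR$. Let $D\subset T_p\calR=V\oplus V^\perp$ be the set of $(\xi,\eta)$ whose geodesic exists in $\calR$ and minimizes on $[0,1]$. By Lemma~\ref{lem:convex}, $\exp_p(D)$ has full measure.

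Along such a geodesic, $y=y(p)+t\xi$. The Jacobi operator vanishes on $V$ and on the parallel translate of $\eta$. If $\eta\ne0$, the orthogonal complement of these directions has dimension $k-1$, and the trace of the Jacobi operator on it is
\[
 \frac12|\eta|^2=(k-1)\frac{|\eta|^2}{\varrho^2}
\]
by \eqref{eq:structure}. There are no conjugate points before time $1$. Riccati comparison therefore gives
\begin{equation}\label{eq:jacobian}
 |\eta|\le\pi\varrho,\qquad
 \bigl|\det d\exp_p(\xi,\eta)\bigr|\le\Bigl(\frac{\sin(|\eta|/\varrho)}{|\eta|/\varrho}\Bigr)^{k-1}.
\end{equation}
By the area formula,
\[
 \int_{\calR}e^{-|y|^2/4}\dd V\le\sigma_k\int_{\R^m}e^{-|y(p)+\xi|^2/4}\dd\xi=(4\pi)^{m/2}\sigma_k.
\]
By \eqref{eq:structure} and Lemma~\ref{lem:limit}(b), the left-hand side equals $(4\pi)^{n/2}e^{k/2+W}$. Hence $e^W\le\Theta_k$.

Suppose that equality holds. Then, for every $p$, the set $D$ has full measure in $V\times\{|\eta|\le\pi\varrho\}$, the map $\exp_p$ is almost everywhere injective on $D$, and the Jacobian bound in \eqref{eq:jacobian} is an equality almost everywhere. This gives \eqref{eq:gaussian} and the volumes of balls. Equality in the Riccati comparison for short geodesics shows that every plane in $V^\perp$ has curvature $\varrho^{-2}$. The local de Rham theorem completes the proof.
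\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first show that, at some small scale, most base points have entropy at most slightly above that of the cylinder. This is more than Theorem~\ref{thm:comparison} requires, and the stronger form is what gives the gap.

\begin{lemma}\label{lem:typical}
Let $M$ be as in Theorem~\ref{thm:comparison}. For every $\delta\in(0,1)$ there are $t\in(-\delta,0)$ and $\lambda\in(0,\delta)$ such that the set
\[
 A(t,\lambda)=\{x:\ \calW_{x,t}(\lambda)>\log\Theta_k+\delta\}
\]
satisfies $\int_{A(t,\lambda)}h\dd\mu_t<\delta$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\delta$. For large $j$, put $\lambda_\ell=j^{-2\ell}$ for $1\le\ell\le j^2$, and put $t_j=-j^{-2j^2-1}$. The intervals $[\lambda_\ell/j,j\lambda_\ell]$ have disjoint interiors. By Lemma~\ref{lem:heat}, each $\calW_{x,t_j}$ is monotone, with total variation at most $|\log\Theta|$. Hence, for some $\ell=\ell(j)$,
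\[
 \int\bigl(\calW_{x,t_j}(\lambda_\ell/j)-\calW_{x,t_j}(j\lambda_\ell)\bigr)h\dd\mu_{t_j}(x)
 \le\frac{|\log\Theta|\,I(-1)}{j^2}.
\]
Let $G_j$ be the set where the difference in parentheses is at most $1/j$. Then $\int_{M\setminus G_j}h\dd\mu_{t_j}\le C/j$.

Put $s_j=-\lambda_{\ell(j)}$ and $A_j=G_j\cap A(t_j,|s_j|)$. We have $t_j/s_j\le1/j$, and both $I(s_j)$ and $I(t_j)$ tend to $\calV(M)$. By our supposition, $\int_{A_j}h\dd\mu_{t_j}\ge\delta-C/j$. So Proposition~\ref{prop:limit} applies with $M_j=M$. It produces a limit with $W\ge\log\Theta_k+\delta$, which contradicts Proposition~\ref{prop:bishop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}\textup{(ii)}]
Let $0<\delta<\min\{1,\calV(M)\}$, and take $t,\lambda$ from Lemma~\ref{lem:typical}. Since $\int h\dd\mu_t\ge\calV(M)>\delta$, some point $x$ lies outside $A(t,\lambda)$. By \eqref{eq:entropy-bounds},
\[
 \log\Theta(M)\le\calW_{x,t}(\lambda)\le\log\Theta_k+\delta.
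\]
Letting $\delta\to0$ proves (ii). Together with (i), this gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For given $n$ there are finitely many values of $k$. It therefore suffices to show that, if $\calV(M_j)\to\sigma_k$, then some $M_j$ is the cylinder. By Theorem~\ref{thm:comparison},
\begin{equation}\label{eq:pinched}
 \Theta(M_j)\to\Theta_k,\qquad I_j(-1)-\calV(M_j)\to0.
\end{equation}

Apply Lemma~\ref{lem:typical} to $M_j$ with $\delta=1/j$, obtaining $t_j$ and $\lambda_j$. Put
\[
 s_j=-\frac12,\qquad A_j=G_j=M_j\setminus A(t_j,\lambda_j).
\]
For $x\in G_j$ and $\tau\ge\lambda_j$, monotonicity gives
\[
 \log\Theta(M_j)\le\calW_{x,t_j}(\tau)\le\log\Theta_k+\frac1j.
\]
With \eqref{eq:pinched}, this verifies \eqref{eq:hyp1}--\eqref{eq:hyp3}. Proposition~\ref{prop:limit} gives a limit $\calR$ with $W=\log\Theta_k$, so we are in the equality case of Proposition~\ref{prop:bishop}.

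Identify the rescaled time $-1$ slice with $(M_j,g_j)$ through $\phi_{-1/2}$. Then $F(\cdot,-\frac12)=\frac12(f_j-\frac k2)$, so $f_j\circ\psi_j$ is locally uniformly bounded. By \eqref{eq:soliton}, it subconverges locally smoothly to a function $f'$ with $\nabla^2f'=\nabla^2f_\infty$ and $f'=|\nabla f'|^2+k/2$. Thus $f'=|y-y_0|^2/4+k/2$ for some $y_0$. By \eqref{eq:gaussian},
\begin{equation}\label{eq:no-loss}
 (4\pi)^{-n/2}\int_{\calR}e^{-f'}\dd V=\Theta_k=\lim_{j\to\infty}\Theta(M_j).
\end{equation}

We claim that the curvature of $M_j$ is uniformly bounded on $\{f_j\le A\}$, for each $A>0$. Let $\delta<1$ be the constant of Lemma~\ref{lem:regularity} for the level $(\sqrt A+1)^2$. Choose $r\le\delta$ so small that $r$-balls in $\Sk\times\R^m$ have volume greater than $(1-\delta/2)\omega_nr^n$.

If $f_j(x)\le A$, then $B(x,\delta r)$ lies in $\{f_j\le(\sqrt A+1)^2\}$, because $|\nabla\sqrt{f_j}|\le\frac12$. By Lemma~\ref{lem:regularity}, its $e^{-f_j}\dd V$-measure is bounded below independently of $j$ and $x$. By \eqref{eq:no-loss}, there is therefore a compact set $\Omega\subset\calR$ such that, for all large $j$, every such ball contains a point $\psi_j(z)$ with $z\in\Omega$.

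The distance on $\calR$ is its length distance, and $\Omega$ is compact. Smooth convergence on compact sets and Proposition~\ref{prop:bishop} thus give
\[
 \Vol B(\psi_j(z),r)\ge(1-\delta)\omega_nr^n
\]
for all $z\in\Omega$ and all large $j$. Lemma~\ref{lem:regularity} now gives $|\Rm|(x)\le(\delta r)^{-2}$, which proves the claim.

By the claim, \eqref{eq:growth} and the volume lower bound in Lemma~\ref{lem:regularity}, a subsequence of $(M_j,g_j,f_j)$, based at minimum points, converges smoothly to a complete shrinker $M_\infty$. The maps $\psi_j$ subconverge to an embedding of $\calR$ onto an open subset of $M_\infty$ that preserves the metric and carries $f'$ to the potential.

By analyticity, $M_\infty$ is locally isometric to the cylinder. It is therefore a quotient $(\Sk\times\R^m)/\Gamma$, of density $\Theta_k/|\Gamma|$. On the other hand, \eqref{eq:no-loss} gives $\Theta(M_\infty)\ge\Theta_k$. Hence $\Gamma$ is trivial. By Lemma~\ref{lem:CM}, $M_j$ is the cylinder for all large $j$ in the subsequence.
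\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:focal}]
By~\cite[Theorem 1.1 and Section 4]{LLOQWZ}, $M_-$ is a compact $k$-dimensional submanifold, and its tube of radius $r$ has volume exactly $\omega_mr^m\Vol(M_-)$. Thus $\calV(M)=\Vol(M_-)$. The universal cover $\widetilde M$ is a shrinker with the same scalar curvature. The covering is finite, because $\Theta(\widetilde M)=|\pi_1(M)|\,\Theta(M)$ is at most $1$. Therefore $\calV(\widetilde M)=|\pi_1(M)|\Vol(M_-)$, and it remains to apply Theorems~\ref{thm:comparison} and~\ref{thm:gap} to $\widetilde M$.
\end{proof}

\begin{remark}
For every shrinker with $R\equiv k/2$, the proof of Lemma~\ref{lem:typical} yields a limit whose Ricci tensor is one half of a parallel projection, as on a rigid shrinker. To pass from this limit back to $M$, we used that the entropy changes very little between the two, which is what the volume hypothesis provides. A proof of Cao's conjecture along these lines would have to exclude a definite change of entropy.
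\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{Bamler} R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{CHI} H.-D. Cao, R. S. Hamilton and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem{CaoZhou} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem{ChengZhou} X. Cheng and D. Zhou, \emph{Rigidity of four-dimensional gradient shrinking Ricci solitons}, J. Reine Angew. Math. 802 (2023).

\bibitem{CLY} B. Chow, P. Lu and B. Yang, \emph{A necessary and sufficient condition for Ricci shrinkers to have positive AVR}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

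\bibitem{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{GRS} N. Gigli, T. Rajala and K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016).

\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).

\bibitem{Honda} S. Honda, \emph{Bakry-\'Emery conditions on almost smooth metric measure spaces}, Anal. Geom. Metr. Spaces 6 (2018).

\bibitem{Horacio} M. A. R. M. Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, arXiv:2611.02740.

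\bibitem{HLOWZ} M. Hor\'acio, W. Li, J. Ou, G. Wu and D. Zhou, \emph{Rigidity of K\"ahler-Ricci solitons with constant scalar curvature}, arXiv:2610.11935.

\bibitem{LLOQWZ} F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, arXiv:2610.37151.

\bibitem{LLW} H. Li, Y. Li and B. Wang, \emph{On the structure of Ricci shrinkers}, J. Funct. Anal. 280 (2021).

\bibitem{LW1} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{LW2} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers (II)}, Acta Math. Sci. 44 (2024).

\bibitem{Naber} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010).

\bibitem{OuWu} J. Ou and G. Wu, \emph{Scalar curvature bounds and rigidity of Ricci shrinkers}, arXiv:2611.07381.

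\bibitem{PW} P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. 241 (2009).

\bibitem{Szekelyhidi} G. Sz\'ekelyhidi, \emph{Singular K\"ahler-Einstein metrics and RCD spaces}, preprint (2024).

\bibitem{Zhang} S. Zhang, \emph{On a sharp volume estimate for gradient Ricci solitons with scalar curvature bounded below}, Acta Math. Sin. (Engl. Ser.) 27 (2011).

\end{thebibliography}

\end{document}
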